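\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[On the uniqueness of the symmetric discrete Darboux system]
{On the uniqueness of the symmetric discrete Darboux system among 4D consistent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Petrera and Suris that every 4D consistent system of maps
$$
T_kx_{ij}=x_{ij}+x_{ik}x_{jk}+(\text{terms of degree}\ge 3\text{ in }x_{ij},x_{ik},x_{jk})
$$
is brought by a coordinate-wise change of variables to the symmetric discrete Darboux system
$$
T_k\xi_{ij}=\frac{\xi_{ij}+\xi_{ik}\xi_{jk}}{\sqrt{1-\xi_{ik}^2}\sqrt{1-\xi_{jk}^2}}.
$$
The proof consists in linearizing the consistency condition in the three fields that carry a given index. It needs no induction on the degree and gives the change of variables in closed form. It applies to formal, convergent and smooth maps.
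\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of a uniqueness theorem for the symmetric discrete Darboux system.

A discrete 3D system is called \emph{4D consistent} if it can be imposed on all 3D faces of a 4D cube without contradiction. This property serves as a definition of integrability, see \cite{DDG}. The symmetric discrete Darboux system is one of the basic examples. It arises in the geometry of discrete nets \cite{KS}, and it is also the cosine law for spherical triangles \cite{PS1}.

In Ref.~\cite{PS}, Petrera and Suris proved that the Darboux system is determined, among 4D consistent maps close to the identity, by its quadratic terms. This is their main result, \cite[Theorem 1]{PS}. Their proof, the only one known to us, compares a given system with the Darboux system degree by degree. In each degree they solve six linear partial differential equations for twelve polynomials, and identify the solutions with changes of variables.

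In the present note, we derive the Darboux system directly. We show that the three fields carrying the index $\ell$ can be set to zero consistently. To first order in these fields, 4D consistency is the compatibility condition of a linear system, and the coefficients of that system are the required coordinates. We use no result of \cite{PS}, and we do not need to know that the Darboux system is consistent.

Several ingredients have a history. The idea of reading off a linear problem from an additional lattice direction goes back to \cite{BS,N}. The Darboux equations are known to be the compatibility condition of the linear problem for discrete conjugate nets \cite{BK,DS}, and Lemma~\ref{lem: Darboux} below is a form of that computation. For the related functional tetrahedron equation, differentials of solutions are studied in \cite{IKKP}. Solutions coming from a postulated linear problem with one parameter per matrix are classified in \cite{S}, see also \cite{KKS}, and Lemma~\ref{lem: sym} answers a question of the same kind. What we add is that the hypothesis of \cite{PS} forces such a linear problem to exist, and that this gives their theorem.

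\section{The 4D consistency condition}

Throughout, $\{i,j,k,\ell\}=\{1,2,3,4\}$. Six fields $x_{ij}=x_{ji}$ are attached to the squares at one vertex of a 4D cube. On the 3D cube with directions $i,j,k$, a map $\Phi_{ijk}$ produces the fields on the three opposite squares. We write its components as
$$
T_kx_{ij}=F_{ij;k}(x_{ij},x_{ik},x_{jk}).
$$
The convention $x_{ij}=x_{ji}$ means that
\begin{equation}\label{eq: convention}
F_{ji;k}(x,y,z)=F_{ij;k}(x,z,y).
\end{equation}
No other symmetry is assumed; in particular, the four maps may be different. We denote by $\partial_x,\partial_y,\partial_z$ the derivatives with respect to the three arguments. If $f$ is a function of $x_{ij}$, then $T_kf$ stands for $f(T_kx_{ij})$.

The system is \emph{4D consistent} if the two ways of computing $T_kT_\ell x_{ij}$ agree, that is, if
\begin{equation}\label{eq: 4D}
F_{ij;k}(T_\ell x_{ij},T_\ell x_{ik},T_\ell x_{jk})
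=F_{ij;\ell}(T_kx_{ij},T_kx_{i\ell},T_kx_{j\ell})
\end{equation}
identically in the six fields, for every ordering of the indices.

\section{Statement of the problem}

Let the $F_{ij;k}$ be formal or convergent power series, with real or complex coefficients, of the form
\begin{equation}\label{eq: class}
F_{ij;k}(x,y,z)=x+yz+O(3),
\end{equation}
where $O(3)$ denotes terms of degree at least three. This is exactly the hypothesis of \cite[Theorem 1]{PS}. (That paper also discusses which quadratic terms can occur, and treats a second case in which the maps decouple. Those are separate statements, and we do not return to them.)

We look for a point transformation
\begin{equation}\label{eq: point}
x_{ij}\mapsto \xi_{ij}=x_{ij}+\sum_{m\ge2}b_{ij}^{(m)}x_{ij}^m,\qquad \xi_{ij}=\xi_{ji},
\end{equation}
which brings all four maps to the form
\begin{equation}\label{eq: Darboux}
T_k\xi_{ij}=\frac{\xi_{ij}+\xi_{ik}\xi_{jk}}{\sqrt{1-\xi_{ik}^2}\sqrt{1-\xi_{jk}^2}}.
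\end{equation}
All square roots take the value $1$ at the origin.

We begin by showing that the shifts preserve the vanishing of the fields with a given index.

\begin{lemma}\label{lem: zero}
For a 4D consistent system of type \eqref{eq: class}, all the series $F_{ij;k}(0,t,0)$ and $F_{ij;k}(0,0,t)$ are zero.
\end{lemma}

\begin{proof}
In \eqref{eq: 4D}, put $x_{ik}=s$, $x_{j\ell}=t$, and set the other four fields to zero. By \eqref{eq: class}, the result has the form
$$
F_{ij;k}\bigl(X(t),\,s+O(s^3),\,Z(t)\bigr)
=F_{ij;\ell}\bigl(O(s^3),\,O(s^3),\,F_{j\ell;k}(t,0,0)\bigr),
$$
where $X(t)=F_{ij;\ell}(0,0,t)$ and $Z(t)=F_{jk;\ell}(0,t,0)$. The terms linear in $s$ give
\begin{equation}\label{eq: XZ}
\partial_yF_{ij;k}\bigl(X(t),0,Z(t)\bigr)=0.
\end{equation}
The left-hand side is $Z$ plus terms of degree at least two in $X,Z$. So if all the series in the lemma are $O(t^n)$, then $Z=O(t^{2n})$. By \eqref{eq: convention}, each of these series occurs as $Z$ for some ordering of the indices, so all of them are $O(t^{2n})$. Since they are $O(t^3)$ to begin with, they vanish.
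\end{proof}

\section{Classification for power series}

We can now prove the theorem of Petrera and Suris, with an explicit transformation.

\begin{theorem}\label{th: main}
Every 4D consistent system of type \eqref{eq: class} is brought to the symmetric discrete Darboux system \eqref{eq: Darboux} by a unique point transformation \eqref{eq: point}, namely
\begin{equation}\label{eq: xi}
\xi_{ik}=\frac{\partial_zF_{i\ell;k}(0,x_{ik},0)}{\partial_xF_{i\ell;k}(0,x_{ik},0)}.
\end{equation}
If the maps are given by convergent series, then so is this transformation.
\end{theorem}

\begin{proof}
Fix $\ell$, and write $\psi_i=x_{i\ell}$ for $i\ne\ell$. Let $O(\psi^2)$ denote terms of degree at least two in these three fields, with coefficients depending on the other three. By Lemma~\ref{lem: zero}, the series $T_k\psi_i=F_{i\ell;k}(\psi_i,x_{ik},\psi_k)$ vanishes at $\psi=0$. Hence
\begin{equation}\label{eq: linear}
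T_k\psi_i=a_{ik}(\psi_i+\xi_{ik}\psi_k)+O(\psi^2),
\end{equation}
where $\xi_{ik}$ is defined by \eqref{eq: xi} and $a_{ik}$ is the denominator in \eqref{eq: xi}. Both are functions of $x_{ik}$ alone, and \eqref{eq: class} gives
$$
a_{ik}=1+O(x_{ik}^2),\qquad \xi_{ik}=x_{ik}+O(x_{ik}^2).
$$
We do not yet know that they are symmetric in $i,k$, or independent of the choice of $\ell$. The following two lemmas are proved below.

\begin{lemma}\label{lem: Darboux}
For every ordering $i,j,k$ of the indices different from $\ell$,
\begin{equation}\label{eq: general}
T_k\xi_{ij}=\frac{a_{ik}}{a_{jk}}\cdot\frac{\xi_{ij}+\xi_{ik}\xi_{kj}}{1-\xi_{jk}\xi_{kj}}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem: sym}
For every such ordering, $\xi_{ij}=\xi_{ji}$ and $a_{ik}=1/\sqrt{1-\xi_{ik}^2}$.
\end{lemma}

Together they say that $\Phi_{ijk}$ has the form \eqref{eq: Darboux} in the coordinates $\xi_{ij},\xi_{ik},\xi_{jk}$. As $\ell$ was arbitrary, each of the four maps has this form in some coordinates of type \eqref{eq: point}.

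We must check that these coordinates match. The field $x_{ik}$ enters two maps, $\Phi_{ijk}$ and $\Phi_{ik\ell}$. Let $\eta_{ik},\eta_{i\ell},\eta_{k\ell}$ be any coordinates of type \eqref{eq: point} in which $\Phi_{ik\ell}$ is the Darboux map, so that
$$
T_k\eta_{i\ell}=\frac{\eta_{i\ell}+\eta_{ik}\eta_{k\ell}}{\sqrt{1-\eta_{ik}^2}\sqrt{1-\eta_{k\ell}^2}}.
$$
Up to $O(\psi^2)$, the quantities $\eta_{i\ell}$, $\eta_{k\ell}$, $T_k\eta_{i\ell}$ are equal to $\psi_i$, $\psi_k$, $T_k\psi_i$. Therefore
$$
T_k\psi_i=\frac{\psi_i+\eta_{ik}\psi_k}{\sqrt{1-\eta_{ik}^2}}+O(\psi^2),
$$
and comparison with \eqref{eq: linear} gives $\eta_{ik}=\xi_{ik}$. Thus the coordinates match, and they are unique. The claim about convergence follows from \eqref{eq: xi}.
\end{proof}

We now supply the proofs of the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem: Darboux}]
The consistency condition \eqref{eq: 4D} for the field $\psi_i=x_{i\ell}$ reads
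$$
F_{i\ell;j}(T_k\psi_i,T_kx_{ij},T_k\psi_j)=F_{i\ell;k}(T_j\psi_i,T_jx_{ik},T_j\psi_k).
$$
Here $T_kx_{ij}$ and $T_jx_{ik}$ do not depend on $\psi$. By \eqref{eq: linear}, the terms linear in $\psi$ give
\begin{align*}
&(T_ka_{ij})\bigl[a_{ik}(\psi_i+\xi_{ik}\psi_k)+(T_k\xi_{ij})\,a_{jk}(\psi_j+\xi_{jk}\psi_k)\bigr]\\
&\qquad=(T_ja_{ik})\bigl[a_{ij}(\psi_i+\xi_{ij}\psi_j)+(T_j\xi_{ik})\,a_{kj}(\psi_k+\xi_{kj}\psi_j)\bigr].
\end{align*}
Evaluate these two linear forms at $(\psi_i,\psi_j,\psi_k)=(-\xi_{ij},1,-\xi_{kj})$. The right-hand side vanishes, and $T_ka_{ij}$ is invertible, so
$$
-a_{ik}(\xi_{ij}+\xi_{ik}\xi_{kj})+(T_k\xi_{ij})\,a_{jk}(1-\xi_{jk}\xi_{kj})=0.
$$
This is \eqref{eq: general}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: sym}]
Both $\xi_{ij}$ and $\xi_{ji}$ are series $x_{ij}+O(x_{ij}^2)$ in the same field. Hence $\xi_{ji}=h(\xi_{ij})$ for some series $h(t)=t+\sum_{m\ge2}h_mt^m$, and then also $T_k\xi_{ji}=h(T_k\xi_{ij})$. Put $x_{jk}=0$, so that $\xi_{jk}=\xi_{kj}=0$ and $a_{jk}=1$. Formula \eqref{eq: general}, and the same formula with $i$ and $j$ interchanged, become
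$$
T_k\xi_{ij}=a_{ik}\xi_{ij},\qquad T_k\xi_{ji}=\frac{\xi_{ji}}{a_{ik}(1-\xi_{ik}\xi_{ki})}.
$$
Thus, identically in $t=\xi_{ij}$ and $x_{ik}$,
$$
h(a_{ik}t)=\frac{h(t)}{a_{ik}(1-\xi_{ik}\xi_{ki})}.
$$
The terms linear in $t$ give
\begin{equation}\label{eq: a}
a_{ik}=\frac{1}{\sqrt{1-\xi_{ik}\xi_{ki}}}=1+\tfrac12x_{ik}^2+O(x_{ik}^3),
\end{equation}
and the identity reduces to
\begin{equation}\label{eq: h}
h(a_{ik}t)=a_{ik}h(t).
\end{equation}
Hence $h_m(a_{ik}^m-a_{ik})=0$ for $m\ge2$. The second factor is non-zero by \eqref{eq: a}, so $h(t)=t$. This proves $\xi_{ij}=\xi_{ji}$ for all $i,j\ne\ell$, and \eqref{eq: a} then gives the formula for $a_{ik}$.
\end{proof}

\section{Classification for smooth maps}

The same argument applies to maps that are not determined by their Taylor series.

\begin{theorem}\label{th: smooth}
Let the $F_{ij;k}$ be germs at the origin of real $C^\infty$ functions satisfying \eqref{eq: convention}, \eqref{eq: 4D} and \eqref{eq: class}. Then \eqref{eq: xi} defines smooth local coordinates in which the system takes the form \eqref{eq: Darboux}.
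\end{theorem}

\begin{proof}
Taking linear terms now means taking first derivatives. Only the final steps in the proofs of Lemmas~\ref{lem: zero} and \ref{lem: sym} have to be changed.

In Lemma~\ref{lem: zero}, let $M(t)$ be the maximum of $|F_{ij;k}(0,t,0)|$ over all indices. Equations \eqref{eq: XZ} and \eqref{eq: convention} give $M(t)\le CM(t)^2$ for small $t$, with a constant $C$. Since $M(t)\to0$ as $t\to0$, we have $M=0$ near the origin.

In Lemma~\ref{lem: sym}, fix a small $x_{ik}\ne0$. Then $a_{ik}>1$ by \eqref{eq: a}, and for small $t$ equation \eqref{eq: h} gives $h(t)=a_{ik}^nh(a_{ik}^{-n}t)$ for all $n\ge1$. Letting $n\to\infty$, we find $h(t)=h'(0)t=t$.
\end{proof}

\section{Conclusions}

We have shown that every 4D consistent system of type \eqref{eq: class} contains the linear problem \eqref{eq: linear} of discrete conjugate nets. Its compatibility condition gives the general Darboux equations \eqref{eq: general}. The symmetric reduction and the square roots are then forced by the fact that each square carries only one field.

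The term $yz$ in \eqref{eq: class} is what makes Lemma~\ref{lem: zero} work and what makes \eqref{eq: xi} a coordinate. Systems in which this term is missing from some components but not from others are covered neither here nor in \cite{PS}. It would be interesting to know whether linearization can classify them as well.

\end{document}
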